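\documentclass[11pt,oneside,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\C{{\mathbb C}}
\newcommand\Q{{\mathbb Q}}
\newcommand\R{{\mathbb R}}
\newcommand\cF{{\mathcal F}}
\newcommand\fra{{\mathfrak a}}
\newcommand\frc{{\mathfrak c}}
\newcommand\frg{{\mathfrak g}}
\newcommand\frh{{\mathfrak h}}
\newcommand\frz{{\mathfrak z}}
\newcommand\db{{\bar{\partial}}}

\begin{document}

\title[Balanced nilmanifolds with non-degenerate Fr\"olicher spectral sequence]
{A short construction of infinitely many balanced nilmanifolds with
non-degenerate Fr\"olicher spectral sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

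\begin{abstract}
Latorre, Ugarte and Villacampa proved that balanced nilmanifolds of complex
dimension four whose Fr\"olicher spectral sequence does not degenerate at the
second page realize infinitely many complex homotopy types. We give a short proof
based on a different family of nilmanifolds. Non-degeneration follows from one
integration by parts, and the homotopy types are separated by comparing four
scalars. We also recover the extensions of the theorem to arbitrary pages and to
generalized Gauduchon metrics, in smaller dimensions from the third page on.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
The Fr\"olicher spectral sequence $\{E_r(X),d_r\}_{r\geq1}$ of a compact complex
manifold $X$, abbreviated FSS, leads from the Dolbeault cohomology of $X$ to its de
Rham cohomology \cite{Fro}. All the differentials $d_r$ vanish when $X$ is K\"ahler,
and one would like to know what remains of this under weaker metric assumptions. If
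$\dim_\C X=m$, a Hermitian metric $F$ is \emph{balanced} if $dF^{m-1}=0$ \cite{Mi},
\emph{$k$-th Gauduchon} if $\partial\db F^k\wedge F^{m-k-1}=0$ \cite{FWW}, and
\emph{SKT} if $\partial\db F=0$.

Nilmanifolds with $d_2\neq0$ and with $d_3\neq0$ were found by Cordero, Fern\'andez
and Gray \cite{CFG87,CFG91}. Bigalke and Rollenske \cite{BR} obtained $d_n\neq0$ for
each $n\geq 2$, and Sferruzza and Tardini \cite{ST} showed that the latter examples
are balanced. More recent examples with special metrics appear in \cite{KS,LU26}.

Latorre, Ugarte and Villacampa passed from single examples to infinite families.
Their main result \cite[Theorem~3.4]{LUV} gives infinitely many complex homotopy
types of balanced nilmanifolds of complex dimension $4$ with $E_2\neq E_\infty$. By
\cite{COUV}, no balanced nilmanifold of smaller dimension has $E_2\neq E_\infty$. Their proof uses
strongly non-nilpotent complex structures \cite{LUV-center}. It computes the spaces
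$E_r^{0,2}$ on the Lie algebra, transfers the result to the manifold by
symmetrization, and solves the balanced equation. The homotopy types are then
distinguished by solving the polynomial equations for an isomorphism of
$8$-dimensional Lie algebras, which takes three lemmas of \cite{LUV-family} and the
appendix of \cite{LUV}.

Our purpose is to prove the same statement, Theorem~\ref{main} below, without these
computations. We use a family of $3$-step nilmanifolds with nilpotent complex
structures. Two explicit decomposable forms show that $d_2\neq0$, and no page of the
FSS has to be computed. The standard diagonal metric is balanced. Finally, the Lie
algebras carry four intrinsically defined lines, so the isomorphism problem involves
only four scalars. The outside results we use are classical: the theorems of
Mal'cev, Nomizu and Newlander--Nirenberg, and the uniqueness of minimal models.

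Theorem~\ref{pages} gives infinite families with $d_n\neq0$ in every complex dimension
$m\geq 3n+4$, and Theorem~\ref{gauduchon} shows that the same manifolds are
generalized Gauduchon. These statements contain \cite[Theorems~3.8 and~4.4]{LUV},
where the dimensions for $n\geq3$ are $4n+2$ and $4n+5$, respectively. We do not
revisit the results of \cite{LUV} that are specific to strongly non-nilpotent
structures or to the group ${\rm SO}(9)$.

Section~\ref{sec-FSS} introduces the nilmanifolds and shows that $d_2\neq0$. In
Section~\ref{sec-balanced} we finish the proof of the main theorem and then treat
arbitrary pages. Section~\ref{sec-gauduchon} deals with generalized Gauduchon metrics
and ends with an SKT nilmanifold of complex dimension $4$ having $d_2\neq0$.

\section{Complex nilmanifolds with $2$-dimensional center and non-zero second
differential}\label{sec-FSS}

\noindent
In this section we give a criterion for $d_r\neq0$ and apply it to a family of
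complex nilmanifolds of complex dimension $4$.

Let $X$ be a compact complex manifold with $\dim_\C X=m$. Write
$\cF^p=\bigoplus_{j\geq p}\Omega^{j,*}(X)$, so that
$\cF^p\wedge\cF^{p'}\subset\cF^{p+p'}$ and $\cF^{m+1}=0$. The FSS is the spectral
sequence of this filtration. That is, with
$Z_r^p=\{\alpha\in\cF^p\mid d\alpha\in\cF^{p+r}\}$,
\begin{equation}\label{Er}
E_r^{p,*}(X)=\frac{Z_r^p}{Z_{r-1}^{p+1}+dZ_{r-1}^{p-r+1}},
\qquad d_r[\alpha]=[d\alpha].
\end{equation}

\begin{definition}
Let $r\geq1$. An \emph{$r$-pair} on $X$ consists of an exact form $\varphi$ and a
form $\psi$ of complementary degree such that
$$
\varphi\in\cF^r,\qquad \psi\in\cF^{m-r},\qquad d\psi\in\cF^m,\qquad
\int_X\varphi\wedge\psi\neq0 .
$$
\end{definition}

The next lemma is an instance of the easy half of Serre duality for the pages $E_r$
\cite{Mil,PSU,Ste}, namely that the duality pairing is well defined.

\begin{lemma}\label{pair}
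If $X$ has an $r$-pair, then $d_r\neq0$. In particular, $E_r(X)\neq E_\infty(X)$.
\end{lemma}

\begin{proof}
Write $\varphi=d\alpha$, so that $\alpha\in Z_r^0$. If $d_r[\alpha]=0$, then
\eqref{Er} gives $\varphi=\varphi'+d\gamma$ with $\varphi'\in\cF^{r+1}$ and
$\gamma\in\cF^1$. By Stokes' theorem,
$\int\varphi\wedge\psi=\int\varphi'\wedge\psi\pm\int\gamma\wedge d\psi$. Both
integrands on the right lie in $\cF^{m+1}=0$, a contradiction.
\end{proof}

By Mal'cev's theorem \cite{Mal}, a simply connected nilpotent Lie group $G$ has a
lattice $\Gamma$ if its Lie algebra has rational structure constants in some basis.
Left-invariant tensors descend to the nilmanifold $\Gamma\backslash G$, where they are
called \emph{invariant}. A \emph{complex nilmanifold} is a nilmanifold with an
invariant complex structure. We abbreviate $e^{jk}=e^j\wedge e^k$,
$\omega^{j\bar k}=\omega^j\wedge\overline{\omega^k}$, and so on.

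For an integer $t\geq2$, let $\frg_t$ be the nilpotent Lie algebra defined by
\begin{equation}\label{real}
\left\{
\begin{aligned}
de^1&=de^2=de^3=de^4=0,\qquad de^5=e^{13},\qquad de^6=e^{23},\\
de^7&=e^{15}+e^{24}+(e^{12}+e^{34}),\\
de^8&=e^{26}+e^{14}+t\,(e^{12}+e^{34}).
\end{aligned}
\right.
\end{equation}
Every monomial on the right is closed, so $d^2=0$. Let $\zeta=\exp(2\pi i/3)$, so
that $\zeta^2=\bar\zeta=-1-\zeta$. Define an almost complex structure by the basis of
$(1,0)$-forms
\begin{align*}
\omega^1&=\zeta e^1+\bar\zeta e^2, & \omega^3&=\zeta e^5+\bar\zeta e^6-2e^4,\\
\omega^2&=\zeta e^3+e^4, & \omega^4&=(1-\zeta)e^7+(1-\bar\zeta)e^8 .
\end{align*}
Notice that $e^3$ and $e^4$ are linear combinations of $\omega^2$ and
$\omega^{\bar2}$, and that
\begin{equation}\label{areas}
\omega^{1\bar1}=(\bar\zeta-\zeta)\,e^{12},\qquad
\omega^{2\bar2}=(\zeta-\bar\zeta)\,e^{34}.
\end{equation}
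Put $\rho=\omega^1+\omega^{\bar1}$, $\tau=\omega^{\bar3}+3e^4$ and
$\lambda=t\zeta-\bar\zeta$. The complex structure equations are
\begin{equation}\label{complex}
\left\{
\begin{aligned}
d\omega^1&=d\omega^2=0,\qquad d\omega^3=\omega^1\wedge e^3,\\
d\omega^4&=\rho\wedge\omega^3+\omega^1\wedge\tau
 +\lambda\,(\omega^{1\bar1}-\omega^{2\bar2}).
\end{aligned}
\right.
\end{equation}
To check the last one, use $\rho=-e^1-e^2$ and $\tau=\bar\zeta e^5+\zeta e^6+e^4$ to get
\begin{align*}
\rho\wedge\omega^3+\omega^1\wedge\tau
&=e^1\wedge(\zeta\tau-\omega^3)+e^2\wedge(\bar\zeta\tau-\omega^3)\\
&=(1-\zeta)(e^{15}+e^{24})+(1-\bar\zeta)(e^{26}+e^{14}),
\end{align*}
and then use \eqref{areas} and $\lambda(\bar\zeta-\zeta)=(1-\zeta)+t(1-\bar\zeta)$.

There is no $(0,2)$-component in \eqref{complex}, so the structure is integrable.
After choosing a lattice we obtain a complex nilmanifold $Y_t$ of complex dimension
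$4$. Up to the numbering of the forms, the part
$\omega^{13}+\omega^{1\bar3}-\omega^{3\bar1}$ of $d\omega^4$ also occurs in Family~II
of \cite{LUV-center}, from which the examples of \cite{LUV} are taken.

\begin{proposition}\label{d2}
Each $Y_t$ has a $2$-pair.
\end{proposition}

\begin{proof}
Let $\theta=\tau+\lambda\,\omega^{\bar1}+(\lambda+\bar\lambda)\,\omega^1$ and
$\beta=e^3\wedge\omega^3\wedge\theta$, and take
$$
\varphi=\omega^{1\bar1}\wedge(\omega^3+3\omega^2),\qquad
\psi=\beta\wedge\omega^{4\bar4}.
$$
Both forms lie in $\cF^2$. Their product
$\varphi\wedge\psi=-3\,\omega^{1\bar1}\wedge e^{34}\wedge\omega^{3\bar3}\wedge\omega^{4\bar4}$
is a non-zero invariant form of top degree, so its integral is not zero.

By \eqref{complex}, the following three forms are exact:
\begin{align*}
\omega^{1\bar1}\wedge\bar\tau+\bar\lambda\,\rho\wedge\omega^{2\bar2}
 &=-d(\rho\wedge\omega^{\bar4}),\\
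\rho\wedge e^{34}&=d\big((\omega^3+\omega^{\bar3})\wedge e^4\big),\\
\omega^{1\bar1}\wedge e^3&=d(\omega^{\bar1}\wedge\omega^3).
\end{align*}
In view of \eqref{areas}, the form
$\varphi=\omega^{1\bar1}\wedge(\bar\tau+3\zeta e^3)$ is a linear combination of them,
so it is exact.

It remains to see that $d\psi\in\cF^4$. The form $\beta$ is closed, because
$d\omega^3$ and $d\theta$ are divisible by $e^3$. In terms of $\theta$, the last
equation of \eqref{complex} and its conjugate read
\begin{align*}
d\omega^4&=\rho\wedge\omega^3+\omega^1\wedge\theta-\lambda\,\omega^{2\bar2},\\
d\omega^{\bar4}&=\omega^{\bar1}\wedge\omega^3+\rho\wedge\theta
 +\bar\lambda\,\omega^{2\bar2}-3\,\omega^1\wedge e^4 .
\end{align*}
Multiplication by $\beta$ kills every term here except the very last. Hence
$d\psi=-3\,\beta\wedge\omega^4\wedge\omega^1\wedge e^4$. This form is divisible by
$\omega^{134}\wedge e^{34}$, and therefore by $\omega^{1234}$.
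\end{proof}

\section{Infinite families of balanced nilmanifolds}\label{sec-balanced}

\noindent
In this section we show that the nilmanifolds $Y_t$ are balanced and have different
complex homotopy types. Afterwards we take products to reach the other pages. We
start with a well-known form of the balanced condition.

\begin{lemma}\label{balanced}
Let $\{\omega^k\}_{k=1}^m$ be a basis of invariant $(1,0)$-forms on a complex
nilmanifold. If the coefficients of $\omega^{1\bar1},\ldots,\omega^{m\bar m}$ in each
$d\omega^j$ add up to zero, then $F=i\sum_k\omega^{k\bar k}$ is balanced.
\end{lemma}

\begin{proof}
The hypothesis says that $d\omega^j\wedge F^{m-1}=0$ for all $j$. As $F$ is real,
$d\gamma\wedge F^{m-1}=0$ for every invariant $1$-form $\gamma$. An exact invariant
form of top degree vanishes by Stokes' theorem, so
$\gamma\wedge dF^{m-1}=-d(\gamma\wedge F^{m-1})=0$ for all such $\gamma$. Thus
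$dF^{m-1}=0$.
\end{proof}

\begin{proposition}\label{noniso}
If $\frg_t\otimes\C\cong\frg_s\otimes\C$ for integers $s,t\geq2$, then $s=t$.
\end{proposition}

\begin{proof}
In the basis $\{X_k\}$ dual to $\{-e^k\}$, the non-zero brackets of
$\frg=\frg_t\otimes\C$ are
\begin{gather}
\begin{aligned}
{}[X_1,X_3]&=X_5,\qquad & [X_1,X_5]=[X_2,X_4]&=X_7,\\
{}[X_2,X_3]&=X_6,\qquad & [X_2,X_6]=[X_1,X_4]&=X_8,
\end{aligned}\label{brackets}\\
{}[X_1,X_2]=[X_3,X_4]=X_7+tX_8.\notag
\end{gather}
Isomorphisms respect the ideals
\begin{gather*}
\frc=[\frg,\frg]=\langle X_5,\ldots,X_8\rangle,\qquad
\frz=[\frg,\frc]=\langle X_7,X_8\rangle,\\
\fra=\{U\in\frg\mid [U,\frg]\subset\frz\}=\langle X_4,\ldots,X_8\rangle .
\end{gather*}
Here $\fra$ is abelian and $\frz$ is the center. For
$U\in u_1X_1+u_2X_2+u_3X_3+\fra$ we have
$$
[U,\frc]=\langle u_1X_7,\,u_2X_8\rangle,\qquad
([U,\frg]+\frz)/\frz=\langle u_3X_5,\,u_3X_6,\,u_1X_5+u_2X_6\rangle .
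$$
The first space is zero exactly when $u_1=u_2=0$. Both spaces are lines exactly when
$u_3=0$ and just one of $u_1,u_2$ is non-zero. So in $\frg/\fra$ the line
$\langle X_3\rangle$ and the pair of lines
$\{\langle X_1\rangle,\langle X_2\rangle\}$ are intrinsically defined, and so is the
line $\fra/\frc=\langle X_4\rangle$.

Let $f\colon\frg\to\frg_s\otimes\C$ be an isomorphism, and mark the objects in the
target with a prime. The simultaneous exchange of indices $1\leftrightarrow2$,
$5\leftrightarrow6$, $7\leftrightarrow8$ preserves the six brackets \eqref{brackets}.
After applying it to the target if necessary, there are $a_1,\ldots,a_4\in\C^*$ with
$$
f(X_k)\in a_kX_k'+\fra'\quad(k=1,2,3),\qquad f(X_4)\in a_4X_4'+\frc',
$$
and $[X_3',X_4']$ is either $X_7'+sX_8'$ or $sX_7'+X_8'$. From $X_7=[X_1,[X_1,X_3]]$
and $X_8=[X_2,[X_2,X_3]]$ we get
$$
f(X_7)=a_1^2a_3\,X_7',\qquad f(X_8)=a_2^2a_3\,X_8' .
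$$
The coefficient of $X_7'$ in $[f(X_2),f(X_4)]=f(X_7)$ and that of $X_8'$ in
$[f(X_1),f(X_4)]=f(X_8)$ give $a_2a_4=a_1^2a_3$ and $a_1a_4=a_2^2a_3$. Hence
$a_1^3=a_2^3$. Finally, applying $f$ to $[X_3,X_4]=X_7+tX_8$ yields
$$
a_4\,[X_3',X_4']=a_1^2\,X_7'+t\,a_2^2\,X_8' .
$$
Since $|a_1|=|a_2|$, it follows that $t=s$ or $t=1/s$. The latter is excluded by
$s,t\geq2$.
\end{proof}

Two nilmanifolds have the same complex homotopy type when their minimal models over
$\C$ are isomorphic. By Nomizu's theorem \cite{Nom}, the inclusion of the invariant
forms into the de Rham complex induces an isomorphism in cohomology. So the minimal
model of a nilmanifold with Lie algebra $\frg$ is $(\bigwedge\frg^*\otimes\C,d)$; see
\cite{Has}. In degree one, an isomorphism of two such models is dual to an
isomorphism of the complexified Lie algebras.

\begin{theorem}\label{main}
The nilmanifolds $Y_t$, $t=2,3,\ldots$, are compact balanced manifolds of complex
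dimension $4$ whose Fr\"olicher spectral sequence does not degenerate at the second
page. Their complex homotopy types, and hence their real and rational ones, are
pairwise different.
\end{theorem}

\begin{proof}
The only terms $\omega^{k\bar k}$ in \eqref{complex} are
$\lambda\,\omega^{1\bar1}-\lambda\,\omega^{2\bar2}$, so $Y_t$ is balanced by
Lemma~\ref{balanced}. Proposition~\ref{d2} and Lemma~\ref{pair} give $d_2\neq0$, and
Proposition~\ref{noniso} separates the homotopy types.
\end{proof}

\begin{remark}
If one asks only for compact manifolds rather than nilmanifolds,
Proposition~\ref{noniso} can be skipped. Blow up $Y_2$ at $k$ points. The $2$-pair
pulls back to a $2$-pair, the second Betti number increases by $k$, and a smooth
modification of a compact balanced manifold is balanced \cite{AB}.
\end{remark}

We now turn to the other pages. Here it is convenient to describe $\psi$ by duality.

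\begin{lemma}\label{functional}
Let $\varphi\in\cF^r$ be an exact invariant form on a complex nilmanifold $X$. Suppose
that a linear functional $\ell$ on the invariant forms of degree $\deg\varphi$
vanishes on those in $\cF^{r+1}$ and on $d\gamma$ for all invariant $\gamma\in\cF^1$,
and that $\ell(\varphi)\neq0$. Then $X$ has an $r$-pair.
\end{lemma}

\begin{proof}
Let $m=\dim_\C X$. On invariant forms, the pairing $\int\alpha\wedge\alpha'$ is
perfect and the annihilator of $\cF^p$ is $\cF^{m-p+1}$. So
$\ell=\int(\,\cdot\,)\wedge\psi$ for an invariant $\psi\in\cF^{m-r}$. For invariant
$\gamma\in\cF^1$ we have $\int\gamma\wedge d\psi=\pm\ell(d\gamma)=0$, whence
$d\psi\in\cF^m$.
\end{proof}

For $n\geq1$, let $N_n$ be a complex nilmanifold of complex dimension $3n$ with a
basis of invariant $(1,0)$-forms $\{x_k,y_k,w_k\}_{k=1}^n$ in which all $x_k,y_k$ are
closed and
\begin{equation}\label{Nn}
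dw_1=x_1\wedge\bar y_1,\qquad
dw_k=x_k\wedge y_k-\bar x_k\wedge y_{k-1}\quad(2\leq k\leq n).
\end{equation}
The Lie algebra is $2$-step nilpotent. A lattice exists because the real and
imaginary parts of these forms have integer structure constants. This is a variant of
the construction of Bigalke and Rollenske \cite{BR}. The use of the $y_k$ as
counters, and the inspection of monomials in the next proof, are due to them.

\begin{proposition}\label{dn}
The nilmanifold $N_n$ has an $n$-pair.
\end{proposition}

\begin{proof}
For $1\leq k\leq n$, consider the monomial of bidegree $(k,n-k+1)$
$$
\mu_k=\bar x_1\wedge(x_2\wedge\cdots\wedge x_k)\wedge
(\bar x_{k+1}\wedge\cdots\wedge\bar x_n)\wedge y_k ,
$$
and let $\xi_k$ be obtained from it by deleting the $k$-th and the last factor. Put
$\gamma_1=\xi_1\wedge\bar w_1$, and $\gamma_k=\xi_k\wedge w_k$ for $k\geq2$. Then
$$
d\gamma_1=\pm\mu_1,\qquad d\gamma_k=\pm(\mu_k-\mu_{k-1})\quad(2\leq k\leq n),
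$$
so $\varphi=\mu_n\in\cF^n$ is exact. Let $\ell$ be the sum of the coefficients of
$\mu_1,\ldots,\mu_n$ in the basis of monomials. It vanishes on $\cF^{n+1}$, and
$\ell(\varphi)=1$.

Let $\gamma$ be a monomial such that some $\mu_k$ occurs in $d\gamma$. Then $\gamma$
arises from $\mu_k$ by replacing a term of some $dw_j$ or $d\bar w_j$ with $w_j$ or
$\bar w_j$, respectively. The only such terms dividing $\mu_k$ are
$\bar x_1\wedge y_1$ (if $k=1$), $x_k\wedge y_k$ (if $k>1$) and
$\bar x_{k+1}\wedge y_k$ (if $k<n$). Hence $\gamma=\pm\gamma_j$ for some $j$. Now
$\gamma_1$ has bidegree $(0,n)$, and $\ell(d\gamma_j)=0$ for $j\geq2$. So
$\ell\circ d$ vanishes on every monomial in $\cF^1$, and Lemma~\ref{functional}
applies.
\end{proof}

\begin{theorem}\label{pages}
Let $n\geq1$ and $m\geq3n+4$, or let $n=2$ and $m\geq4$. There are infinitely many
complex homotopy types of balanced nilmanifolds of complex dimension $m$ whose
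Fr\"olicher spectral sequence has $d_n\neq0$.
\end{theorem}

\begin{proof}
Take $W_t=Y_t\times N_n\times T$ in the first case and $W_t=Y_t\times T$ in the
second, where $T$ is a complex torus (possibly a point) such that $\dim_\C W_t=m$. By
\eqref{complex}, \eqref{Nn} and Lemma~\ref{balanced}, $W_t$ is balanced. One of its
factors has an $n$-pair $(\varphi,\psi)$. If $v$ is a volume form on the product of
the other factors, then $(\varphi,\psi\wedge v)$ is an $n$-pair on $W_t$. Thus
$d_n\neq0$.

The complexified Lie algebra of $W_t$ is $(\frg_t\otimes\C)\oplus\frh$ with
$[\frh,[\frh,\frh]]=0$. The third term of its descending central series is therefore
the center $\frz$ of $\frg_t\otimes\C$. Suppose that the algebras for $t$ and $s$ are
isomorphic. Composing an isomorphism with the inclusion and the projection, we get a
homomorphism $\frg_t\otimes\C\to\frg_s\otimes\C$ that is injective on $\frz$. Every
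non-zero ideal of a nilpotent Lie algebra meets the center non-trivially, so this
homomorphism is injective, hence bijective. Proposition~\ref{noniso} gives $s=t$.
\end{proof}

\section{Generalized Gauduchon and SKT nilmanifolds}\label{sec-gauduchon}

\noindent
In this section we first deform the balanced metric of $W_t$ into a generalized
Gauduchon one.

\begin{theorem}\label{gauduchon}
Each nilmanifold $W_t$ in the proof of Theorem~\ref{pages}, and in particular each
$Y_t$, has a Hermitian metric that is $k$-th Gauduchon for all $1\leq k\leq m-1$.
\end{theorem}

\begin{proof}
Complete $\omega^1,\ldots,\omega^4$ to a $(1,0)$-basis with invariant forms from the
other factors. For $s\in\R$, replace $\omega^3$ by $\omega^3+is\,\omega^1$, and let
$F_s=i\sum_k\omega^{k\bar k}$ in the new basis. Define $c(s)\in\R$ by
$i\,\partial\db F_s\wedge F_s^{m-2}=c(s)F_s^m$.

In the new basis the structure equations are unchanged, except that $d\omega^4$ gains
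the closed real $(1,1)$-form $\kappa=2is\,\omega^{1\bar1}$. In the Leibniz expansion
of $\partial\db F_s$, this affects only the term
$i\,\db\omega^4\wedge\partial\omega^{\bar4}$. It changes from $i\,b\wedge\bar b$ to
$i\,(b+\kappa)\wedge(\bar b+\kappa)$, where $b$ is the $(1,1)$-part of the expression
for $d\omega^4$ in \eqref{complex}. Now $\kappa^2=0$, and only the monomials
$\omega^{j\bar jk\bar k}$ survive multiplication by $F_s^{m-2}$. The only such term
in $\kappa\wedge(b+\bar b)$ is $2is(\bar\lambda-\lambda)\,\omega^{1\bar12\bar2}$.
Since $\lambda=t\zeta-\bar\zeta$ is not real, $c$ is a non-constant affine function.
Choose $s$ with $c(s)=0$ and put $F=F_s$.

The passage to all $k$ is known \cite[Proposition~2.2]{LU17}, and we include it. As
$\partial\db F\wedge F^{m-2}=0$, we have
$$
\partial\db F^k\wedge F^{m-k-1}=k(k-1)\,\partial F\wedge\db F\wedge F^{m-3}.
$$
For $k=m-1$ the left side is an exact invariant form of top degree, so it is zero.
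Hence $\partial F\wedge\db F\wedge F^{m-3}=0$, and the left side vanishes for every $k$.
\end{proof}

Popovici conjectured that compact SKT manifolds satisfy $E_2=E_\infty$
\cite[Conjecture~1.3]{Pop}. This was disproved in \cite[Proposition~4.5]{LUV} with a
complex structure on ${\rm SO}(9)$, and by Kasuya and Stelzig \cite{KS} with
nilmanifolds. Lemma~\ref{functional} gives a quick counterexample in complex dimension
$4$. With $b=\omega^{1\bar2}$ in place of our choice, the equations below already
occur in the examples of \cite{CFG91}.

\begin{proposition}
A complex nilmanifold with structure equations
$$
d\omega^1=d\omega^2=0,\qquad d\omega^3=\omega^{12}+b,\qquad d\omega^4=\bar b,
\qquad\text{where }\ b=\omega^{1\bar1}+\big(\tfrac14+i\big)\,\omega^{2\bar2},
$$
has an SKT metric and satisfies $d_2\neq0$.
\end{proposition}

\begin{proof}
Such a nilmanifold exists because the coefficients lie in $\Q(i)$. We have
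$2\,b\wedge\bar b=-\omega^{1\bar12\bar2}=\omega^{12\bar1\bar2}$, so
$F=i\sum_k\omega^{k\bar k}$ satisfies
$\partial\db F=i\,(2\,b\wedge\bar b-\omega^{12\bar1\bar2})=0$. The form
$\varphi=\omega^{12}=d(\omega^3-\omega^{\bar4})$ is exact and lies in $\cF^2$. Since
$\omega^{12},b,\bar b$ are linearly independent, some functional $\ell$ vanishes on
$d\omega^3$ and $d\omega^4$ but not on $\varphi$. There are no non-zero $2$-forms in
$\cF^3$, so Lemmas~\ref{functional} and~\ref{pair} give $d_2\neq0$.
\end{proof}

\end{document}
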